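\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BH}{\mathbb H}
\newcommand{\CH}{\mathcal H}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tGp}{\widetilde G'}
\newcommand{\tK}{\widetilde K}
\newcommand{\tKp}{\widetilde K'}
\newcommand{\tU}{\widetilde U}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemt}[thm]{Lemma}
\newtheorem{dfnt}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rremark}{Remark}

\begin{document}
\title[Multiplicity One by Counting]{A Counting Proof of Multiplicity One for Archimedean Theta Lifts}
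\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Theta correspondence, composition factors, degree of a $K$-type}
\subjclass[2020]{11F27, 22E46}

\begin{abstract}
Geng and Wu showed that, for every archimedean reductive dual pair, the small theta lift appears exactly once among the composition factors of the full theta lift.
We give a short proof from the first fundamental theorem of invariant theory.
It consists of one inequality for the number of lowest degree $K$-types, applied once in each direction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a real symplectic space of dimension $2n$, and consider a reductive dual pair $(G,G')$ in $\Sp=\Sp(W)$.
As usual, choose a Cartan involution of $\Sp$ that preserves $G$ and $G'$. Its fixed group $U$ gives the maximal compact subgroups
\[
K:=G\cap U,\qquad K':=G'\cap U.
\]
(The remark ending Section~\ref{Sec: main} shows that any other maximal compact subgroup containing $K\cdot K'$ leads to the same theta lifts.)
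Gothic letters stand for complexified Lie algebras, $\CU$ for the enveloping algebra, and a tilde for the preimage in the metaplectic group.

Let $\omega^\infty$ be the smooth Weil representation attached to a nontrivial unitary character of $\BR$.
Its $\tU$-finite vectors form the Fock model
\[
\CP=\BC[z_1,\ldots,z_n],
\]
which we regard as a $(\g\oplus\g',\tK\times\tKp)$-module.
Write $\mathcal R(\g,\tK,\omega)$ for the set of classes of irreducible $(\g,\tK)$-module quotients of $\CP$.
For $\pi$ in this set, the maximal $\pi$-isotypic quotient of $\CP$ has the form $\pi\otimes\Theta(\pi)$, and the $(\g',\tKp)$-module $\Theta(\pi)$ is the full theta lift of $\pi$.
By Howe's duality theorem \cite[Theorem 2.1]{Howe}, it has finite length and exactly one irreducible quotient, the small theta lift $\theta(\pi)$.

The purpose of this note is to give a simpler proof of the following theorem of Geng and Wu, in which the brackets denote Jordan--H\"older multiplicity.

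\begin{thm}[{\cite[Theorem 1.2]{GW}}]\label{Thm: JH}
We have $[\Theta(\pi):\theta(\pi)]=1$ for all $\pi\in\mathcal R(\g,\tK,\omega)$.
\end{thm}

As in \cite{GW}, we detect $\theta(\pi)$ by its lowest degree $\tKp$-types.
The degree of a $\tK$-type or a $\tKp$-type is the first degree in which it appears in $\CP$.
Let $\ell_d(V)$ be the number of types of degree $d$ in $V$, counted with multiplicity.
Everything follows from one inequality.

\begin{thm}\label{Thm: inequality}
Let $\pi$ be an irreducible $(\g,\tK)$-module and $V$ a $(\g',\tKp)$-module such that $\pi\otimes V$ is a quotient of $\CP$.
If $\pi$ has no $\tK$-type of degree less than $d$, then
\[
\ell_d(V)\leq\ell_d(\pi)<\infty.
\]
The same holds with the roles of $G$ and $G'$ exchanged.
\end{thm}

Indeed, if $d$ is the lowest degree occurring in either $\pi$ or $\theta(\pi)$, then
\[
\ell_d(\Theta(\pi))\leq\ell_d(\pi)\leq\ell_d(\theta(\pi)),
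\]
which leaves no room in $\Theta(\pi)$ for a second copy of $\theta(\pi)$.

The proof in \cite{GW} starts from the last stage of Howe's proof of duality.
It quotes the analysis of lowest degree types in quotients of $\CP$, an auxiliary subquotient $\mathcal Z$ of $\CP$, and the existence of a vector in a multiplicity space of $\mathcal Z$ that is cyclic for both $\CU(\g)^K$ and $\CU(\g')^{K'}$ \cite[Lemma 4.1, (4.2), (4.8)]{Howe}. These are then combined with a rank argument for tensors.
None of these steps is needed here, and we quote \cite{Howe} only in order to state the results.
Our inputs are Weyl's first fundamental theorem, the Poincar\'e--Birkhoff--Witt (PBW) and double commutant theorems, and the admissibility of irreducible $(\g,\tK)$-modules.

The facts about the Fock model in Lemmas~\ref{Lem: structure}, \ref{Lem: density} and \ref{Lem: harmonics} are due to Howe \cite{HoweRemarks,Howe}; see also the account in \cite[\S1.2]{Zhu}.
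We give short direct proofs of them, uniform in the dual pair.
Bounding multiplicities back and forth is the ``ping-pong'' of Gan and Savin \cite{GS}.
Savin \cite{Sa25,Sa26} played it with $K$-types for exceptional real dual pairs having $\mathrm{SL}_2$ as one member, restricting homomorphisms to generators of the lift of a type as we do below; see also \cite{BLS}.
Our point is that for classical dual pairs it can be played with the single number $\ell_d$, so that no type has to be identified or to occur with multiplicity one.

Section~\ref{Sec: prelim} contains the linear algebra and invariant theory that we need.
Theorem~\ref{Thm: inequality} is proved in Section~\ref{Sec: count}.
Section~\ref{Sec: main} derives Theorem~\ref{Thm: JH} from it, together with the version for smooth representations.

\section{Preliminaries}\label{Sec: prelim}

This section describes the operators that commute with $K'$.
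Here and in Section~\ref{Sec: count}, every statement has a counterpart with $G$ and $G'$ exchanged, which has the same proof.

Let $\CP_d$ be the space of homogeneous polynomials of degree $d$, and put $\partial_i:=\partial/\partial z_i$.
In the Fock model, $W_\BC$ is the span of the operators $z_i$ and $\partial_i$, and
\[
\fsp=\fsp^{(2,0)}\oplus\fsp^{(1,1)}\oplus\fsp^{(0,2)}
\]
acts on it by commutators. The three summands are spanned by the $z_iz_j$, the $z_i\partial_j+\partial_jz_i$ and the $\partial_i\partial_j$, and they change degrees in $\CP$ by $2$, $0$ and $-2$.
The Cartan involution is conjugation by a complex structure $J\in\Sp$ for which $\langle v,Jw\rangle$ is an inner product on $W$.
The centralizer of $J$ in $\fsp$ is $\fsp^{(1,1)}$.
The span $L$ of the $\partial_i$ is a Lagrangian eigenspace of $J$, and its stabilizer in $\fsp$ is $\fsp^{(1,1)}\oplus\fsp^{(0,2)}$.

Let $\m\supseteq\g$ be the centralizer of $K'$ in $\fsp$, and $\m'\supseteq\g'$ that of $K$.
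Because $K'\subseteq U$, the algebra $\m$ is the sum of the spaces $\m^{(a,b)}:=\m\cap\fsp^{(a,b)}$, and likewise for $\m'$.
The stabilizer of $L$ in $\m$ is
\[
\q:=\m^{(1,1)}\oplus\m^{(0,2)}.
\]

\begin{lemt}\label{Lem: structure}
\begin{enumerate}
\item The group $K'$ is a product of compact groups $\mathrm U_r(D)$ with $D\in\{\BR,\BC,\BH\}$, and $W$ is a direct sum of copies of their standard modules $D^r$.
\item $[\m^{(1,1)},\m'^{(1,1)}]=0$.
\item $\m=\g+\q$.
\end{enumerate}
\end{lemt}

\begin{proof}
Let $A\subseteq\End_\BR(W)$ be the commutant of $G'$, and let $A'$ be the commutant of $A$.
Then $G=A\cap\Sp$ and $G'=A'\cap\Sp$.
Both algebras are stable under the symplectic adjoint $a\mapsto a^\sharp$ and under conjugation by $J$, hence under the transpose $a^t=J^{-1}a^\sharp J$.
A unital algebra stable under transpose equals its double commutant, so the roles of $A$ and $A'$ are symmetric.

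(1) Let $B$ be the commutant of the algebra $A+AJ$, that is, the centralizer of $J$ in $A'$. Then $K'=\{b\in B\mid b^tb=1\}$.
Being stable under transpose, $B$ is a product of matrix algebras $M_r(D)$, with the transpose acting as the conjugate transpose. This proves (1).

It also shows that $K'$ spans $B$, so the commutant of $K'$ is $A+AJ$. Therefore every $X\in\m$ can be written as
\begin{equation}\label{Eq: abJ}
X=a+bJ,\qquad a,b\in A_\BC.
\end{equation}

(2) If $X\in\m^{(1,1)}$, we may average \eqref{Eq: abJ} with its conjugate by $J$, and so assume that $a$ and $b$ commute with $J$.
Likewise, any $X'\in\m'^{(1,1)}$ equals $a'+b'J$ with $a',b'\in A'_\BC$ commuting with $J$. Hence $XX'=X'X$.

(3) Let $X\in\m$. Since $J$ is a scalar on $L$, \eqref{Eq: abJ} shows that $X$ agrees on $L$ with some $c\in A_\BC$.
Put $Y:=\frac12(c-c^\sharp)\in A_\BC\cap\fsp=\g$. For $v,w\in L$,
\[
\langle Yv,w\rangle=\tfrac12\bigl(\langle Xv,w\rangle-\langle v,Xw\rangle\bigr)=\langle Xv,w\rangle.
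\]
Thus $(X-Y)L\subseteq L^\perp=L$, which means that $X-Y\in\q$.
\end{proof}

Weyl's first fundamental theorem says that the polynomial invariants of $\mathrm O_r(\BC)$, $\mathrm{GL}_r(\BC)$ or $\Sp_{2r}(\BC)$, on a sum of copies of the standard module and its dual, are generated by the quadratic invariants \cite[\S5.2]{GoWa}.
By Lemma~\ref{Lem: structure}(1), the algebra $S(W_\BC)^{K'}$ is therefore generated in degree two. We use this in the following standard form.

\begin{lemt}\label{Lem: density}
Let $E\subseteq\CP$ be a finite-dimensional $\tKp$-submodule. Every $\tKp$-map $T:E\to\CP$ is the restriction of an element of $\CU(\m)$.
\end{lemt}

\begin{proof}
Extend $T$ linearly to all polynomials of degree at most $N$, for some large $N$.
The extension is given by an operator $\sum_{|\alpha|\leq N}f_\alpha\partial^\alpha$ with $f_\alpha\in\CP$: choose $f_\alpha$, by induction on $|\alpha|$, to obtain the required value on $z^\alpha$.

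Filter the algebra of differential operators by total degree in the $z_i$ and $\partial_i$.
The steps of the filtration are finite-dimensional and $K'$-stable, so averaging gives a $K'$-invariant operator that restricts to $T$ on $E$.
The associated graded algebra is $S(W_\BC)$, and the symbols of elements of $\m$ fill out $S^2(W_\BC)^{K'}$.
So the leading symbol of any invariant operator is also that of an element of $\CU(\m)$. Subtract this element and use induction on the total degree.
\end{proof}

\section{Counting lowest degree $K$-types}\label{Sec: count}

We now prove Theorem~\ref{Thm: inequality}, after fixing notation for the types of a given degree.

\begin{dfnt}
The degree of an irreducible representation of $\tK$ or $\tKp$ is the least $d$ for which it occurs in $\CP_d$, or $\infty$ if there is no such $d$.
On a locally finite $\tK$-module $V$, let $p_d$ be the equivariant projection onto the sum of the isotypic components of degree $d$, and let $\ell_d(V)$ be the length of the $\tK$-module $p_dV$.
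For a $\tKp$-module $V$, define $p'_d$ and $\ell_d(V)$ in the same way.
\end{dfnt}

These projections commute with equivariant maps, and $\ell_d$ is additive in short exact sequences.
In particular, on $\CP$ the projection $p'_d$ preserves the grading and commutes with $\m$, with $\tK$ and with every $p_j$. Put
\[
\CH_d:=p_dp'_d\CP_d.
\]
This finite-dimensional $\tK\times\tKp$-module is Howe's space of joint harmonics of degree $d$, but we use only its definition.

\begin{lemt}\label{Lem: harmonics}
\begin{enumerate}
\item The $\g$-module $p'_d\CP$ is generated by $p'_d\CP_d$.
\item For each $\tK$-type $\sigma$, the $\tKp$-module $\Hom_{\tK}(\CH_d,\sigma)$ is zero or irreducible.
\end{enumerate}
\end{lemt}

\begin{proof}
Put $E:=p'_d\CP_d$. It is stable under $\m^{(1,1)}$, and $\m^{(0,2)}E\subseteq p'_d\CP_{d-2}=0$.

(1) Every irreducible $\tKp$-submodule of $p'_d\CP$ is the image of a $\tKp$-map defined on $E$.
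Lemma~\ref{Lem: density}, Lemma~\ref{Lem: structure}(3) and PBW now give
\[
p'_d\CP=\CU(\m)E=\CU(\g)\,\CU(\q)E=\CU(\g)E.
\]

(2) By Lemma~\ref{Lem: density}, any $T\in\End_{\tKp}(\CH_d)$ is the restriction of an element of
\[
\CU(\m)=\CU(\m^{(2,0)})\,\CU(\m^{(1,1)})\,\CU(\m^{(0,2)}).
\]
The monomials involving $\m^{(0,2)}$ kill $\CH_d\subseteq E$.
Among the others, those involving $\m^{(2,0)}$ raise the degree, so their sum vanishes on $\CH_d$.
Thus $T$ is the restriction of an element of $\CU(\m^{(1,1)})$.
In the same way, each element of $\End_{\tK}(\CH_d)$ is the restriction of an element of $\CU(\m'^{(1,1)})$.

By Lemma~\ref{Lem: structure}(2), the algebra $\End_{\tK}(\CH_d)$ therefore commutes with $\End_{\tKp}(\CH_d)$.
By the double commutant theorem, it is spanned by the operators of $\tKp$.
The claim follows, since $\Hom_{\tK}(\CH_d,\sigma)$ is zero or simple as a module over $\End_{\tK}(\CH_d)$.
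\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: inequality}]
The irreducible module $\pi$ is admissible \cite[\S3.4]{Wallach}, and only finitely many types have degree $d$. Hence $\ell_d(\pi)<\infty$.

The quotient map restricts to a surjection $\Phi:p'_d\CP\to\pi\otimes p'_dV$.
So each nonzero linear form $\lambda$ on $p'_dV$ gives a nonzero $(\g,\tK)$-map
\[
\phi_\lambda:=(1\otimes\lambda)\circ\Phi:\ p'_d\CP\longrightarrow\pi.
\]
By Lemma~\ref{Lem: harmonics}(1), this map is nonzero on
\[
p'_d\CP_d=\CH_d\oplus\bigoplus_{j<d}p_jp'_d\CP_d.
\]
It kills the summands with $j<d$, because $p_j\pi=0$. Hence it is nonzero on $\CH_d$, and $\lambda\mapsto\phi_\lambda|_{\CH_d}$ is an embedding of $\tKp$-modules
\[
(p'_dV)^*\hookrightarrow\Hom_{\tK}(\CH_d,p_d\pi).
\]
As $p_d\pi$ is a direct sum of $\ell_d(\pi)$ irreducible $\tK$-modules, the right side has length at most $\ell_d(\pi)$ by Lemma~\ref{Lem: harmonics}(2).
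So $p'_dV$ is finite-dimensional, of length at most $\ell_d(\pi)$.
\end{proof}

\section{Proof of the multiplicity one theorem}\label{Sec: main}

\subsection{Algebraic theta lifts}
Theorem~\ref{Thm: JH} is the case $V=\Theta(\pi)$, $\pi'=\theta(\pi)$ of the next statement.

\begin{thm}\label{Thm: general}
Let $\pi\otimes V$ be a quotient of $\CP$ with $\pi$ irreducible, and let $\pi'=V/R$ be an irreducible quotient of the $(\g',\tKp)$-module $V$.
Then $\pi'$ is not a subquotient of $R$.
\end{thm}

\begin{proof}
The module $\pi\otimes\pi'$ is also a quotient of $\CP$, so all types of $\pi$ and $\pi'$ have finite degree.
Let $d$ be the least integer with $\ell_d(\pi)+\ell_d(\pi')>0$.
Apply Theorem~\ref{Thm: inequality} to $\pi\otimes V$, and then to $\pi\otimes\pi'$ with $G$ and $G'$ exchanged:
\begin{equation}\label{Eq: chain}
\ell_d(R)+\ell_d(\pi')=\ell_d(V)\leq\ell_d(\pi)\leq\ell_d(\pi')<\infty.
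\end{equation}
Hence $\ell_d(R)=0$, whereas $\ell_d(\pi')=\ell_d(\pi)>0$.
\end{proof}

\begin{rremark}
Two further results can be read off from \eqref{Eq: chain}.
First, Theorem~\ref{Thm: inequality} gives $\ell_j(V)\leq\ell_j(\pi)=0$ for $j<d$. So $\pi$, $V$ and $\pi'$ all have lowest degree $d$, and $p'_dV\simeq p'_d\pi'$. This recovers \cite[Theorem 1.3 and Corollary 1.4]{GW}.
Second, the uniqueness of the irreducible quotient was not used, and it follows as well. Indeed, $d$ depends only on $\pi$, so two distinct maximal submodules $R_1,R_2$ of $V$ would give $p'_dV=p'_dR_1+p'_dR_2=0$.
\end{rremark}

\subsection{Smooth theta lifts}
Let $\Pi$ be an irreducible Casselman--Wallach representation of $\tG$ that is a quotient of $\omega^\infty$.
By \cite[Theorems 1 and 1A]{Howe}, the maximal $\Pi$-isotypic quotient of $\omega^\infty$ is a completed tensor product $\Pi\mathbin{\widehat\otimes}\Theta^\infty(\Pi)$, where $\Theta^\infty(\Pi)$ is a Casselman--Wallach representation of $\tGp$ with a unique irreducible quotient $\theta^\infty(\Pi)$.
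As in \cite[\S4.2]{GW}, the algebraic result carries over by density.

\begin{thm}
We have $[\Theta^\infty(\Pi):\theta^\infty(\Pi)]=1$.
\end{thm}

\begin{proof}
Let $\pi$, $V$ and $\pi'$ be the Harish-Chandra modules of $\Pi$, $\Theta^\infty(\Pi)$ and $\theta^\infty(\Pi)$.
The image of $\CP$ is dense in $\Pi\mathbin{\widehat\otimes}\Theta^\infty(\Pi)$, whose $\tK\times\tKp$-isotypic components are finite-dimensional. This image is therefore $\pi\otimes V$.
Theorem~\ref{Thm: general} gives $[\Theta^\infty(\Pi):\theta^\infty(\Pi)]=[V:\pi']=1$.
\end{proof}

\begin{rremark}[The choice of $U$]
Our choice of $U$ is the customary one \cite[\S1.2]{Zhu}. The wording of \cite{GW} allows any maximal compact subgroup $U_1$ of $\Sp$ that meets $G$ and $G'$ in maximal compact subgroups. This gives an isomorphic Fock module, as we now check.

After conjugating $U$ by an element of $G\cdot G'$, we may assume that $U_1\supseteq K\cdot K'$.
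We may also assume that the dual pair is irreducible, since $K$ contains the sign changes of the irreducible summands.
The complex structure of $U_1$ is $e^XJe^{-X}$ for a unique real $X\in\fsp^{(2,0)}\oplus\fsp^{(0,2)}$, and by uniqueness $X$ is fixed by $K\cdot K'$.
For a pair of type I we have $(\g/\fk)^K=0$, so $(\m^{(2,0)})^K=0$ by Lemma~\ref{Lem: structure}(3). Hence $X=0$ and $U_1=U$.

For a pair of type II, use the Schr\"odinger model on $M_{r\times s}(D)$, where both groups act by linear substitutions up to a character.
The two Fock modules consist of the polynomial multiples of Gaussians $e^{-Q}$ and $e^{-Q_1}$, where $Q$ and $Q_1$ are complex-valued quadratic forms invariant under $K\cdot K'$.
This group acts irreducibly on the real space $M_{r\times s}(D)$, so $Q_1=t^2Q$ for some $t\in\BC^\times$.
The substitution $x\mapsto tx$ in these entire functions is then an isomorphism of $(\g\oplus\g',\tK\times\tKp)$-modules.
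\end{rremark}

\end{document}
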